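\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^{2|2}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Phase diagram of an $\HH$-model: a short proof]
{The phase diagram of the $\HH$-model associated with the Cauchy potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabot recently found a localized and a delocalized phase for the $\HH$-model on $\Z^d$, $d\ge3$, whose conductances are the squared moduli of the free resolvent at energy $E$ and disorder $\lambda$. We give a short proof of his theorem, and extend the delocalization part to every $E\in(0,4d)$. The proof needs no asymptotics of the resolvent, no block reduction and no monotonicity principle, and it does not use the delocalization theorem of Disertori, Spencer and Zirnbauer. We show directly that the model is delocalized when the square roots of the conductances have a large sum on one dyadic shell. This condition is then checked by evaluating the symbol of the resolvent on the Fermi surface.
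\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a simpler proof of the main theorem of \cite{S26}, which concerns the $\HH$ supersymmetric sigma model with certain non local conductances. The model goes back to Zirnbauer (\cite{Z91}). With nearest neighbor conductances on $\Z^d$, it is localized when the conductances are small (Disertori and Spencer, \cite{DS10}), and delocalized when they are large and $d\ge3$ (Disertori, Spencer and Zirnbauer, \cite{DSZ10}). The latter result is proved by a delicate induction on scales. The model is also the random environment of the Vertex Reinforced Jump Process (\cite{ST15}), and it can be encoded by a random Schr\"odinger operator (\cite{STZ17,SZ19}). We only use this last description, in which delocalization means that a certain positive martingale $\psi_n$ has a positive limit.

\subsection*{The conductances and the known proof}
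Let $\Delta$ be the discrete Laplacian on $\Z^d$, so that $-\Delta$ has spectrum $[0,4d]$. For $E\in\R$ and $\lambda>0$, set
\begin{equation}\label{W}
g(x)=\Big(\frac1\lambda(-\Delta-E)+\frac{\ii}{\sqrt2}\Big)^{-1}_{0,x},
\qquad W_x=|g(x)|^2 .
\end{equation}
Sabot conjectures that the $\HH$-model with conductances $rW_{y-x}$, for suitable $r>0$, can be compared with the Anderson model with Cauchy potential. In \cite[Theorem~3]{S26} he proves that, for each $r$, this $\HH$-model has the phases that the comparison predicts.

The difficult part is delocalization for small $\lambda$, because all the conductances, and even their sum, tend to $0$ with $\lambda$. The proof in \cite{S26}, the only one we know of, has four steps. A stationary phase expansion of $g$, adapted from \cite{SV01}, gives a pointwise lower bound on $W$ between suitable blocks. Poudevigne's monotonicity theorem (\cite{P24}) replaces $W$ by that bound. A reduction lemma turns the blocks into the vertices of a nearest neighbor model. Finally, \cite{DSZ10} is applied. The first step requires that the energies $4,8,\dots,4d-4$ and $2d$ be left out.

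\subsection*{What we prove: a criterion on a single scale}
We use none of these four steps. Theorem~\ref{thm_criterion} says that, for $d\ge3$, conductances $J$ with the symmetries of the lattice are delocalized as soon as, for one integer $L\ge1$,
\[
\sum_{L\le|x|_\infty<2L}\sqrt{J_x}>C_*(d)\,(\log 2L)^{3/2}.
\]
The idea is to look at a place where a local average of $\psi_n$ is nearly minimal. At such a place the averaged Green function is small, for a deterministic reason (Lemma~\ref{lem_path}). But a Ward identity makes it very unlikely that both averages are small (Lemma~\ref{lem_moment}). Hence a negative moment $M$ of the local averages satisfies $M\le C+M/2$.

The criterion asks for no pointwise bound. To check it for \eqref{W}, we note that the Fourier series of $g$ equals $-\ii\sqrt2$ on the whole Fermi surface, although each of its coefficients tends to $0$ with $\lambda$. Since that surface is curved, $|g|$ must have a large sum on some shell. This works for all $E\in(0,4d)$.

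Apart from the basic properties of the model recalled in Section~\ref{sec_beta}, the only result we quote is van der Corput's lemma in one variable.

\subsection*{Earlier ideas that we use}
Combining a Ward identity with a resistance bound in the random network $J_{y-x}\psi(x)\psi(y)$ is the strategy of \cite{DSZ10}. Flows in that network also appear in \cite{ST15,DMR25}. We replace the induction on scales by the choice of a weighted minimum, which is the ``point picking'' device familiar in geometric analysis. Lemma~\ref{lem_path} adapts the classical proof of P\'olya's theorem by a path that follows a random ray (\cite[Chapter~2]{LP16}). Lemma~\ref{lem_Fermi} is an instance of the standard Fourier decay of measures on curved surfaces (\cite[Chapter~VIII]{St93}).

The closest earlier criterion is that of Disertori, Merkl and Rolles (\cite{DMR25}). They prove transience in any dimension for radially decreasing conductances with $J_x\ge c|x|_\infty^{-2d}(\log|x|_\infty)^\alpha$, $\alpha>1$. Up to the power of the logarithm this is the order of magnitude in our condition, but it is required pointwise and on all scales. For independent percolation, criteria based on the total weight of the edges at a vertex are proved in \cite{B24,HST26}.

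For localization we claim no new idea. We follow the fractional moment argument of \cite{AM93,CZ21,S26}, with a geometric series in place of the Combes--Thomas estimate.

\subsection*{Organisation of the paper}
Section~\ref{sec_beta} defines the model. The criterion is proved in Section~\ref{sec_criterion}. The phase diagram is stated and proved in Section~\ref{sec_phase}, and Section~\ref{sec_discussion} contains two comments. Throughout, $|x|$ is the Euclidean norm, and $c,C$ are positive constants that may change from line to line and depend only on $d$ unless we say otherwise.

\section{The $\beta$ potential and its Ward identity}\label{sec_beta}

\subsection{The potential on a finite set}
Let $V$ be finite, let $J$ be a symmetric $V\times V$ matrix with non-negative entries, and let $\eta\in\R_+^V$. For $\beta\in\R^V$ put $H=\beta-J$, where $\beta$ acts by multiplication. When $H$ is positive definite we write $H>0$ and $G=H^{-1}$. The entries of $G$ are then non-negative. Define
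\begin{equation}\label{nu}
\nu_V^{J,\eta}(d\beta)=\frac{\ind_{H>0}}{(2\pi)^{|V|/2}\sqrt{\det H}}
\exp\Big(-\frac12\langle1,H1\rangle-\frac12\langle\eta,G\eta\rangle+\langle\eta,1\rangle\Big)\,d\beta .
\end{equation}

\begin{theoA}[{\cite{STZ17}, \cite{LW20}, \cite[Lemmas~4 and~5]{SZ19}}]\label{thm_A}
The measure $\nu_V^{J,\eta}$ is a probability. If $V=U\sqcup D$, the conditional law of $\beta_U$ given $\beta_D$ is $\nu_U^{\check J,\check\eta}$, where
\[
\check J=J_{U,U}+J_{U,D}(H_{D,D})^{-1}J_{D,U},\qquad
\check\eta=\eta_U+J_{U,D}(H_{D,D})^{-1}\eta_D .
\]
\end{theoA}

With this notation, the Schur complement formula reads
\begin{equation}\label{Schur}
G_{U,U}=(\beta_U-\check J)^{-1},\qquad (G\eta)_U=G_{U,U}\,\check\eta .
\end{equation}

\subsection{The potential on $\Z^d$ and the martingale}
From now on $J_{x,y}=J_{y-x}$, where $(J_x)_{x\in\Z^d}$ is non-negative, summable, and invariant under the group $\Gamma$ generated by the permutations and sign changes of the coordinates. Changing $J_0$ only shifts $\beta$ and does not affect the law of $H$. So we always set $J_0=0$, and we write $\|J\|=\sum_xJ_x$.

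For a finite $V\subset\Z^d$, let $\eta^V_x=\sum_{y\notin V}J_{y-x}$ for $x\in V$. Let $G^V$ be $(H_{V,V})^{-1}$, extended by $0$ to $\Z^d\times\Z^d$. Let $\psi^V=G^V\eta^V$ on $V$ and $\psi^V=1$ outside $V$, so that
\begin{equation}\label{harmonic}
\beta_x\psi^V(x)=\sum_{y\in\Z^d}J_{y-x}\psi^V(y),\qquad x\in V .
\end{equation}
We set $V_n=[-n,n]^d\cap\Z^d$ and $\psi_n=\psi^{V_n}$.

\begin{theoA}[{\cite[Proposition~1 and Theorem~1]{SZ19}; \cite[Section~3]{BLPS25} for non local conductances}]\label{thm_B}
There is a random potential $(\beta_x)_{x\in\Z^d}$ whose restriction to each finite $V$ has law $\nu_V^{J_{V,V},\eta^V}$. The variable $1/\beta_x$ is inverse Gaussian with parameters $(1/\|J\|,1)$. In particular $\beta_x$ has moments of all positive orders, and $\E(\beta_x)=1+\|J\|$. The sequence $\psi_n(x)$ is a non-negative martingale with mean $1$, and $G^{V_n}(x,y)$ is non-decreasing in $n$.
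\end{theoA}

The almost sure limits of these two sequences are denoted by $\psi_\infty(x)$ and $\hat G(x,y)$.

\subsection{The Ward identity}
Fix $U\subset V$ and write $G=G^V$, $\psi=\psi^V$. Let $\E_U$ and $\PP_U$ denote expectation and probability given $\beta_{V\setminus U}$. For every $k\in\R_+^U$, possibly depending on $\beta_{V\setminus U}$,
\begin{equation}\label{Ward}
\E_U\Big(e^{-\langle k,\psi\rangle-\frac12\langle k,Gk\rangle}\Big)=e^{-\langle k,1\rangle}.
\end{equation}
Indeed, by \eqref{nu} and \eqref{Schur}, this just says that $\nu_U^{\check J,\check\eta+k}$ has mass $1$. The identity is well known, see \cite{DMR17,SZ19}.

\section{A delocalization criterion for non local conductances}\label{sec_criterion}

\subsection{Statement, and proof from two lemmas}
For an integer $L\ge1$, let
\[
S_L(J)=\sum_{L\le|x|_\infty<2L}\sqrt{J_x}.
\]

\begin{theorem}\label{thm_criterion}
Let $d\ge3$. There is a constant $C_*=C_*(d)$ with the following property. If
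\begin{equation}\label{criterion}
S_L(J)>C_*(\log 2L)^{3/2}
\end{equation}
for some $L\ge1$, then for all finite $V\subset\Z^d$ and all $x\in\Z^d$,
\[
\E\big(\psi^V(x)^{-1/2}\big)\le C(d,L)\,(1+\|J\|)^{1/2}.
\]
\end{theorem}

\begin{proof}
We first select a set of good steps. Let $Q=\Z^d\cap\big([L,2L)\times[0,2L)^{d-1}\big)$. Its images under $\Gamma$ cover the shell $\{L\le|x|_\infty<2L\}$. List the values of $J$ on $Q$ as $j_1\ge j_2\ge\cdots$, choose $K$ to maximize $K^2j_K$, and call the maximum $\kappa$. Then $S_L(J)\le|\Gamma|\sum_{n\le|Q|}\sqrt\kappa/n\le C\sqrt\kappa\log 2L$. So there is a set $A\subset Q$ with
\begin{equation}\label{A}
|A|=K\le(2L)^d,\qquad J\ge\frac{\kappa}{K^2}\ \text{ on }A,\qquad \kappa\ge c\,C_*^2\log 2L .
\end{equation}

Fix $V$ and write $G=G^V$, $\psi=\psi^V$. For $a\in A$ and $x\in V$, \eqref{harmonic} gives $\psi(x)\ge J_a\psi(x+a)/\beta_x$. Iterating until we leave $V$, we see that $\psi(x)>0$ and that $1/\psi(x)$ has moments of all positive orders. What we need is a bound that does not depend on $V$.

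For a set $U$ of $K$ points and for $x\in\Z^d$, define
\[
X_U=\frac1K\sum_{y\in U}\psi(y),\qquad
Y_U=\frac1{K^2}\sum_{y,z\in U}G(y,z),\qquad
X_*(x)=\min_{\sigma\in\Gamma}X_{x+\sigma A}.
\]
We also set
\[
w(x)=(1+|x|/L)^{1/4},\qquad m=4(d+1),
\]
so that $w(x+y)\le w(x)w(y)$ and $\sum_xw(x)^{-m}\le CL^d$. The first lemma below is deterministic.

\begin{lemma}\label{lem_path}
Suppose that $o\in\Z^d$ satisfies $X_*(o)\le w(x-o)X_*(x)$ for all $x\in\Z^d$. Let $U=o+\sigma A$, with $\sigma\in\Gamma$ such that $X_U=X_*(o)$. Then $Y_U\le C_1/\kappa$, where $C_1$ depends only on $d$.
\end{lemma}

\begin{lemma}\label{lem_moment}
For every set $U$ of $K$ points and every $\delta>0$,
\[
\E\big(X_U^{-m}\ind_{Y_U\le\delta}\big)\le CK^m+CK^{2m}e^{-1/(16\delta)}\,\E\big(X_U^{-m}\big).
\]
\end{lemma}

We finish the proof assuming the lemmas. Since $X_*=1$ outside a finite set,
\[
M=\sup_{z\in\Z^d}\E\big(X_*(z)^{-m}\big)
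\]
is finite. For the same reason, given $z$, the function $x\mapsto w(x-z)X_*(x)$ attains its minimum at some point $o$. This point satisfies the hypothesis of Lemma~\ref{lem_path}, because $w(x-z)\le w(x-o)w(o-z)$. It also satisfies $w(o-z)X_*(o)\le X_*(z)$. Therefore
\[
X_*(z)^{-m}\le\sum_{x\in\Z^d}\sum_{\sigma\in\Gamma}w(x-z)^{-m}\,X_{x+\sigma A}^{-m}\,\ind_{Y_{x+\sigma A}\le C_1/\kappa},
\]
since one of the terms with $x=o$ already dominates the left-hand side. Taking expectations and using Lemma~\ref{lem_moment}, we obtain
\[
M\le CL^dK^m+CL^dK^{2m}e^{-\kappa/(16C_1)}M .
\]
By \eqref{A}, the factor in front of $M$ on the right is at most $C(2L)^{d+2md-cC_*^2}$. We choose $C_*$, depending only on $d$, so large that this is at most $1/2$ and that $\kappa\ge1$, whatever $L\ge1$. Then $M\le CL^dK^m$.

For $x\in V$, \eqref{harmonic} and \eqref{A} give $\beta_x\psi(x)\ge X_*(x)/K$. By the Cauchy--Schwarz inequality,
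\[
\E\big(\psi(x)^{-1/2}\big)^2\le K\,\E(\beta_x)\,\E\big(X_*(x)^{-1}\big)\le K(1+\|J\|)M^{1/m}.
\]
This is the claim, since $K\le(2L)^d$ and $\psi=1$ outside $V$.
\end{proof}

\subsection{The Green function at a near minimum}

\begin{proof}[Proof of Lemma~\ref{lem_path}]
By translation we may assume that $o=0$. Let $f=G\ind_U/(K\psi)$, which vanishes outside $V$. Expanding the square and using \eqref{harmonic}, we get
\begin{equation}\label{energy}
\frac12\sum_{x,y\in\Z^d}J_{y-x}\psi(x)\psi(y)\big(f(x)-f(y)\big)^2=\langle\psi f,H\psi f\rangle=Y_U .
\end{equation}
We will sum the increments of $f$ along a random path that chases a point moving on a random ray.

For $v\in\R^d$, let $\sigma_v$ be the first element of $\Gamma$, in some fixed order, such that $\sigma_v^{-1}v$ has non-negative coordinates with the first one largest. Every $a\in\sigma_vA$ satisfies $a\cdot v\ge L|v|/\sqrt d$ and $|a|^2\le4dL^2$. So if $|v|\ge4d^{3/2}L$, then $|v-a|^2\le|v|^2-L|v|/\sqrt d$, and hence
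\begin{equation}\label{steer}
|v-a|\le|v|-\frac{L}{2\sqrt d}.
\end{equation}

Let $u$ be uniform in $[0,L/(2d)]^d$, so that $|u|\le L/(2\sqrt d)$. Set $Z_0=0$, $U_0=U$, and $U_n=Z_n+\sigma_{nu-Z_n}A$ for $n\ge1$. Given $u,Z_0,\dots,Z_n$, choose
\[
Z_{n+1}=y\in U_n\quad\text{with probability}\quad\frac{\psi(y)}{KX_{U_n}}.
\]
We write $\mathbf P$ and $\mathbf E$ for this auxiliary randomness; the potential $\beta$ stays fixed.

The distance $|nu-Z_n|$ starts at $0$ and changes by at most $CL$ at each step. By \eqref{steer}, it cannot increase when it is at least $4d^{3/2}L$. Hence
\begin{equation}\label{track}
|nu-Z_n|\le CL\qquad\text{for all }n\ge0 .
\end{equation}
In particular $w(Z_n)\le C(n+1)^{1/4}$, and the hypothesis gives
\[
X_{U_n}\ge X_*(Z_n)\ge c\,(n+1)^{-1/4}X_U .
\]
Let $n\ge1$. Applying this bound to the step into $Z_n$ and to the step out of $Z_n$, we find
\[
\mathbf P(Z_n=x,\,Z_{n+1}=y\mid u)\le C\,n^{1/2}\,\frac{\psi(x)\psi(y)}{K^2X_U^2}.
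\]
By \eqref{track}, the left-hand side vanishes unless $|u-x/n|\le CL/n$, an event of probability at most $Cn^{-d}$. By \eqref{A}, it also vanishes unless $K^{-2}\le J_{y-x}/\kappa$. Thus
\begin{equation}\label{edge}
\mathbf P(Z_n=x,\,Z_{n+1}=y)\le\frac{C\,n^{1/2-d}}{\kappa X_U^2}\,J_{y-x}\psi(x)\psi(y).
\end{equation}

Almost surely $u\ne0$, so \eqref{track} shows that $f(Z_n)=0$ for large $n$. Also $\mathbf E(f(Z_1))=Y_U/X_U$, by the definitions of $f$ and $Z_1$. Using \eqref{edge} and \eqref{energy}, we conclude that
\[
\frac{Y_U}{X_U}\le\sum_{n\ge1}\mathbf E\Big(\big(f(Z_n)-f(Z_{n+1})\big)^2\Big)^{1/2}
\le\frac{C}{X_U}\sqrt{\frac{Y_U}{\kappa}}\ \sum_{n\ge1}n^{1/4-d/2}.
\]
The series converges because $d\ge3$, and the lemma follows.
\end{proof}

\subsection{The two averages are rarely both small}

\begin{proof}[Proof of Lemma~\ref{lem_moment}]
Write $X=X_U$ and $Y=Y_U$. If $U\not\subset V$, then $X\ge1/K$ and there is nothing to prove. So let $U\subset V$. With $k=t\ind_U/K$, the identity \eqref{Ward} becomes
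\begin{equation}\label{WardXY}
\E_U\big(e^{-tX-t^2Y/2}\big)=e^{-t},\qquad t\ge0 .
\end{equation}
Markov's inequality with $t=1/(2\delta)$ gives $\PP_U(X\le\frac12,\,Y\le\delta)\le e^{-1/(8\delta)}$. Hence, by the Cauchy--Schwarz inequality,
\[
\E_U\big(X^{-m}\ind_{Y\le\delta}\big)\le2^m+e^{-1/(16\delta)}\,\E_U\big(X^{-2m}\big)^{1/2}.
\]
Recall from \eqref{Schur} that $\psi_U=G_{U,U}\check\eta$. Let $h=\langle\check\eta,1\rangle$, which is positive and depends only on $\beta_{V\setminus U}$. The lemma follows, after taking expectations, from the two bounds
\begin{equation}\label{two}
\E_U\big(X^{-2m}\big)^{1/2}\le CK^m(1+h^{-m}),\qquad
h^{-m}\le CK^m\,\E_U\big(X^{-m}\big).
\end{equation}

For the first bound, let $T=\langle\check\eta,\psi\rangle/h=\langle\check\eta,G\check\eta\rangle/h$. The entries of $\check\eta$ lie in $[0,h]$, so $T\le KX$. With $k=t\check\eta/h$, \eqref{Ward} gives $\E_U(e^{-sT})=e^{-t}$ for $s=t+t^2/(2h)$. Integrating by parts,
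\[
(2m)!\,\E_U\big(T^{-2m}\big)=\int_0^\infty\E_U\big(e^{-sT}\big)\,d(s^{2m})
=\int_0^\infty\Big(t+\frac{t^2}{2h}\Big)^{2m}e^{-t}\,dt ,
\]
which is at most $C(1+h^{-2m})$.

For the second bound, $G$ has non-negative entries, so $X=\langle\ind_U,G\check\eta\rangle/K\le KhY$. By \eqref{WardXY} with $t=1$,
\[
(Kh)^m\,\E_U\big(X^{-m}\big)\ge\E_U\big(Y^{-m}\big)\ge c\,\E_U\big(e^{-Y/2}\big)\ge c\,e^{-1}.\qedhere
\]
\end{proof}

\section{The phase diagram for the conductances $rW$}\label{sec_phase}

We now take $J_x=rW_x$ for $x\ne0$, with $W$ given by \eqref{W}. Let $\varepsilon(k)=2\sum_{j=1}^d(1-\cos k_j)$ be the symbol of $-\Delta$. The numbers $g(x)$ are the Fourier coefficients of a smooth function:
\begin{equation}\label{symbol}
\sum_{x\in\Z^d}g(x)e^{\ii k\cdot x}=\Big(\frac{\varepsilon(k)-E}{\lambda}+\frac{\ii}{\sqrt2}\Big)^{-1}.
\end{equation}
So the series converges absolutely, $J$ is invariant under $\Gamma$, and $\|J\|\le2r$ by Parseval's identity.

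The next statement contains \cite[Theorem~3]{S26}, where part (i) is proved for $E\notin4\Z\cup\{2d\}$.

\begin{theorem}\label{thm_main}
Let $r>0$ and consider the $\HH$-model with conductances $rW$.

\noindent(i) {\bf(Delocalization.)} Let $d\ge3$ and let $I\subset(0,4d)$ be compact. There is $\lambda_0(I,r)>0$ such that, for $\lambda<\lambda_0(I,r)$ and $E\in I$, almost surely $\psi_\infty(x)>0$ for all $x$. Moreover, for each such $\lambda$,
\[
\inf_{E\in I}\ \inf_{0<p<1}\E\big(\psi_\infty(0)^p\big)>0 .
\]

\noindent(ii) {\bf(Localization.)} There are positive numbers $\lambda_1(E,r)$ and $\Lambda(r)$ with the following property. Suppose that
\begin{itemize}
\item either $E\notin[0,4d]$ and $\lambda<\lambda_1(E,r)$,
\item or $\dist_{\mathbb C}\big(E+\frac{\ii}{\sqrt2}\lambda,[0,4d]\big)>\Lambda(r)$.
\end{itemize}
Then $\psi_\infty=0$ almost surely, and there are $C,\mu>0$ such that, for all $x$ and $n$,
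\[
\E\big(\hat G(0,x)^{1/4}\big)\le Ce^{-\mu|x|},\qquad
\E\big(\psi_n(0)^{1/4}\big)\le Ce^{-\mu n}.
\]
\end{theorem}

\subsection{The delocalized phase}

\begin{proof}[Proof of Theorem~\ref{thm_main}~(i)]
We need one fact about the Fermi surface, which is proved afterwards.

\begin{lemma}\label{lem_Fermi}
There is $C_I<\infty$ such that, for each $E\in I$, the surface $\{\varepsilon(k)=E\}$ carries a probability measure $\pi_E$ with
\[
\Big|\int e^{\ii k\cdot x}\,\pi_E(dk)\Big|\le C_I\,|x|_\infty^{-1/3},\qquad x\ne0 .
\]
\end{lemma}

On this surface the right-hand side of \eqref{symbol} equals $-\ii\sqrt2$. Integrating \eqref{symbol} against $\pi_E$ gives, for every integer $N\ge0$,
\begin{equation}\label{test}
\sqrt2\le\sum_{|x|_\infty<2^N}|g(x)|+\frac{C_I}{\sqrt r}\sum_{n\ge N}2^{-n/3}S_{2^n}(J).
\end{equation}
Choose $N=N(I,r)$ such that
\[
\frac{C_I}{\sqrt r}\sum_{n\ge N}2^{-n/3}\,C_*\big(\log2^{n+1}\big)^{3/2}\le\frac12 .
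\]
Next, \eqref{symbol} implies
\[
\sup_x|g(x)|\le\int_{[-\pi,\pi]^d}\Big(\frac12+\frac{(\varepsilon(k)-E)^2}{\lambda^2}\Big)^{-1/2}\frac{dk}{(2\pi)^d}.
\]
The integral is continuous in $E$. It decreases to $0$ as $\lambda\downarrow0$, since the level sets of $\varepsilon$ have measure zero. By Dini's theorem the convergence is uniform on $I$. So there is $\lambda_0(I,r)>0$ such that the first sum in \eqref{test} is at most $1/2$ for $\lambda<\lambda_0(I,r)$ and $E\in I$. For these parameters \eqref{criterion} holds for some $L=2^n$, since otherwise \eqref{test} would give $\sqrt2\le1$.

Fix $\lambda<\lambda_0(I,r)$. The inequality \eqref{criterion} is strict and $S_L(J)$ is continuous in $E$. By compactness, finitely many values of $L$ serve for all $E\in I$. Since $\|J\|\le2r$, Theorem~\ref{thm_criterion} and Fatou's lemma give a finite $B\ge1$ such that
\[
\E\big(\psi_\infty(x)^{-1/2}\big)\le B\qquad\text{for all }E\in I,\ x\in\Z^d .
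\]
Hence $\psi_\infty(x)>0$ almost surely. By Jensen's inequality, $\E(\psi_\infty(0)^p)\ge B^{-2p}\ge B^{-2}$ for $0<p<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_Fermi}]
We use van der Corput's lemma (\cite[Chapter~VIII, \S1.2, Proposition~2]{St93}): if $\varphi$ is real and smooth on a bounded interval and $|\varphi'''|\ge b>0$ there, then the integral of $e^{\ii\varphi}$ over that interval has modulus at most $Cb^{-1/3}$, with $C$ an absolute constant.

Let $\theta=\arccos$, so that $|\theta'''(s)|=(1+2s^2)(1-s^2)^{-5/2}\ge1$ on $(-1,1)$. Let $s_E=1-E/(2d)$. By compactness there is $\rho>0$ such that, for each $E\in I$, the interval $[s_E-\rho,s_E+\rho]$ lies in $(-1,1)$ and, on it, $|\theta'''|$ takes its values in $[\alpha,2\alpha]$ for some $\alpha=\alpha(E)\ge1$. Consider the $(d-1)$-dimensional ball
\[
\mathcal B=\Big\{s\in\R^d:\ \sum_js_j=d\,s_E,\ \ |s-(s_E,\dots,s_E)|\le\rho\Big\}.
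\]
Let $\pi_E$ be the law of $k=(\theta(s_1),\dots,\theta(s_d))$ for $s$ uniform in $\mathcal B$. Then $\varepsilon(k)=2d-2ds_E=E$.

By symmetry we may assume that $|x_1|=|x|_\infty$. The vector $(2,-1,-1,0,\dots,0)$ is parallel to $\mathcal B$. The third derivative of the phase $\sum_jx_j\theta(s_j)$ along this vector has modulus
\[
\big|8x_1\theta'''(s_1)-x_2\theta'''(s_2)-x_3\theta'''(s_3)\big|\ge(8-2-2)\,\alpha\,|x|_\infty\ge|x|_\infty .
\]
Apply van der Corput's lemma on each chord of $\mathcal B$ in that direction, and integrate over the chords. This gives the lemma with $C_I=C/\rho$.
\end{proof}

\subsection{The localized phase}

\begin{proof}[Proof of Theorem~\ref{thm_main}~(ii)]
Fix a finite $V\ni0$ and write $G=G^V$, $\psi=\psi^V$. For $x\in V$, \eqref{Ward} with $U=\{x\}$ and $k=\sqrt{2t}$ gives $\E_{\{x\}}(e^{-tG(x,x)})\ge e^{-\sqrt{2t}}$. Since $y^{1/4}=c\int_0^\infty(1-e^{-ty})t^{-5/4}dt$, there is an absolute constant $C_2\ge1$ such that
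\begin{equation}\label{apriori}
\E_{\{x\}}\big(G(x,x)^{1/4}\big)\le c\int_0^\infty\big(1-e^{-\sqrt{2t}}\big)t^{-5/4}\,dt\le C_2 .
\end{equation}
Assume for the moment that, for some $\mu>0$,
\begin{equation}\label{small}
C_2\sum_{x\ne0}J_x^{1/4}e^{\mu|x|}\le\frac12 .
\end{equation}

We prove both estimates at once. Let $(\phi,D,\tau)$ be one of the triples
\[
\big(\psi,\ V,\ \dist(\cdot,V^c)\big)\qquad\text{or}\qquad\big(G(\cdot,0),\ V\setminus\{0\},\ |\cdot|\big),
\]
and let $F(x)=\E(\phi(x)^{1/4})$. This is finite, by \eqref{apriori} and $G(x,y)^2\le G(x,x)G(y,y)$. Let $x\in D$. Apply \eqref{Schur} with $U=\{x\}$, to the vector $\eta^V$ in the first case and to $\ind_{\{0\}}$ in the second. It shows that $\phi(x)/G(x,x)$ does not depend on $\beta_x$, and that
\[
\frac{\phi(x)}{G(x,x)}\le\beta_x\phi(x)=\sum_yJ_{y-x}\phi(y).
\]
Together with \eqref{apriori}, this gives $F(x)\le C_2\sum_yJ_{y-x}^{1/4}F(y)$.

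Outside the finite set $D$, the function $Fe^{\mu\tau}$ is at most $C_2$. On $D$ it is at most half of its supremum, by \eqref{small} and because $\tau$ is $1$-Lipschitz. Hence $F\le C_2e^{-\mu\tau}$ everywhere. Take $V=V_n$. We obtain the bound on $\psi_n(0)$, the bound on $\hat G$ by monotone convergence, and $\psi_\infty=0$ by Fatou's lemma.

It remains to check \eqref{small}. Let $P$ be the adjacency operator of $\Z^d$, and set $\zeta=2d-E+\ii\lambda/\sqrt2$ and $q=2d/|\zeta|$. Then $g(x)=\lambda(\zeta-P)^{-1}_{0,x}$. We have $0\le (P^n)_{0,x}\le(2d)^n$, and $(P^n)_{0,x}=0$ for $n<|x|$. So if $q<1$, the geometric series gives
\[
|g(x)|\le\frac{\lambda}{|\zeta|}\,\frac{q^{|x|}}{1-q}.
\]
Recall that $J_x^{1/4}=r^{1/4}|g(x)|^{1/2}$.

If $E\notin[0,4d]$, then $q\le q_0:=2d/|2d-E|<1$. Choose $\mu>0$ with $e^\mu\sqrt{q_0}<1$. The sum in \eqref{small} is then $O(\sqrt\lambda)$, so \eqref{small} holds for $\lambda$ below some $\lambda_1(E,r)$.

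If $\dist_{\mathbb C}(E+\ii\lambda/\sqrt2,[0,4d])>\Lambda$, then $|\zeta|>\Lambda$ and so $q<2d/\Lambda$. Also $\lambda/|\zeta|\le\sqrt2$. With $\mu=1$, the sum in \eqref{small} tends to $0$ as $\Lambda\to\infty$, uniformly in such $(E,\lambda)$. This defines $\Lambda(r)$.
\end{proof}

\section{Discussion}\label{sec_discussion}

\subsection{Dependence of the lower bound on $\lambda$}
As in the proof given in \cite{S26}, the lower bound on $\E(\psi_\infty(0)^p)$ is locally uniform in $E$ but depends on $\lambda$. This cannot be avoided. Since $\psi_0(0)=\|J\|\,G^{\{0\}}(0,0)$, the martingale property and \eqref{apriori} give $\E(\psi_\infty(0)^{1/4})\le C_2\|J\|^{1/4}$. By \eqref{symbol} and Parseval's identity, $\|J\|\to0$ as $\lambda\to0$. As $\E(\psi_\infty(0))\le1$, every moment of order $p\in(0,1)$ tends to $0$ with $\lambda$.

\subsection{The nearest neighbor model}
With $L=1$, Theorem~\ref{thm_criterion} shows that $\psi_\infty>0$ for large nearest neighbor conductances in dimension $d\ge3$. Thus Section~\ref{sec_criterion} also reproves the existence of a delocalized phase for that model, which \cite{S26} takes from \cite{DSZ10}. We do not recover the finer estimates of \cite{DSZ10} on the fluctuations of the field.

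\end{document}
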